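\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{question}[defi]{Question}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\W}{\mathrm{W}}
\newcommand{\hol}{\mathrm{H}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Spl}{\mathrm{Spl}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\md}{\mathrm{m}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calO}{\mathcal{O}}
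\newcommand{\calV}{\mathcal{V}}
\newcommand{\fS}{\mathfrak{S}}

\begin{document}

\title{Arithmetic jet spaces of Shimura varieties and splittings of the conjugate filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p$, and let $W$ be its ring of Witt vectors. By a theorem of Buium, the first arithmetic jet space of a smooth projective curve of genus at least two over $W$ is affine, so that arithmetic differential operators embed the $W$-points of the curve in an affine space. His proof uses the ampleness of the cotangent bundle modulo $p$, which fails for many Shimura varieties. In this paper we extend the theorem to higher dimension. For odd $p$, we show that operators of order one embed the $W$-points of the moduli space of principally polarized abelian varieties in an affine space, and likewise for Shimura varieties of Hodge type. In the compact case the first jet space is affine. The proof maps the torsor of Frobenius liftings to the scheme of splittings of the conjugate filtration, and shows that the latter is the complement of an ample divisor. We also prove, for every $p$, that a smooth projective scheme whose special fibre has ample cotangent bundle has affine jet spaces in all large orders.
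\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Arithmetic jet spaces were introduced by Buium (\cite{Bu95}, \cite{Bu96}), with the Fermat quotient in the role of a derivation. They have been applied to the Manin--Mumford problem, to modular forms and to quotients by Hecke correspondences (cf.\ \cite{Bu96}, \cite{Bu00}, \cite{BB}, \cite{Bu05}). This paper is about their global functions.

Let $k$ be an algebraically closed field of characteristic $p$, let $W=\W(k)$, and let $\sigma$ be the Frobenius of $W$. Put $\delta a=(\sigma(a)-a^p)/p$. A smooth $W$-scheme $X$ has a tower of $p$-adic formal schemes $J^r(X)$, its \emph{arithmetic jet spaces}. A global function on $J^r(X)$ defines a map $X(W)\to W$, called a \emph{$\delta$-function of order $r$}. In local coordinates $t$, it is a restricted power series in $t,\delta t,\dots,\delta^rt$.

All $\delta$-functions on a projective space are constant, and those on an abelian scheme do not separate points. In contrast, Buium proved in \cite{Bu96} that $J^1(X)$ is affine if $X$ is a smooth projective curve of genus at least two. Finitely many $\delta$-functions then define an injection $X(W)\to W^e$. The affineness is the geometric input of his explicit Manin--Mumford bound, and it rests on Raynaud's observation that the Frobenius of such a curve does not lift modulo $p^2$ (\cite{Ra83a}).

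Two results in higher dimension are close to ours. Miller and Morrow (\cite{MM}) carry Buium's method over to subvarieties of abelian varieties with ample cotangent bundle, defined over a number field, at sufficiently large primes. On the moduli space of abelian varieties, Barcau and Buium (\cite{BB}) construct differential modular forms from the crystalline Frobenius. Multiplying the determinant of their basic form by classical modular forms and their Frobenius twists, one obtains $\delta$-functions that separate points away from its zero locus. However, all these functions vanish at every Serre--Tate canonical lifting. This leaves the following question.

\begin{question}\label{question}
    Does Buium's theorem extend to the standard higher dimensional analogues of hyperbolic curves, namely Shimura varieties and varieties with ample cotangent bundle? In particular, is a principally polarized abelian scheme over $W$ determined by the values of finitely many $\delta$-functions on the moduli space?
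\end{question}

To our knowledge this was open for both classes. We answer it affirmatively for Shimura varieties of Hodge type when $p$ is odd, and for schemes whose special fibre has ample cotangent bundle when $p$ is arbitrary.

\subsection{Period maps, $F$-zips and the first jet space}

Fix $n\geq3$ prime to $p$. Let $\calA_{g,n}$ be the moduli scheme over $W$ of principally polarized abelian schemes of dimension $g$ with a level $n$ structure, symplectic up to a scalar.

\begin{theo}\label{theo:main}
    Assume that $p$ is odd. Let $X$ be a smooth $W$-scheme with a quasi-finite morphism $X\to\calA_{g,n}$. Then there are $\delta$-functions $f_1,\dots,f_e$ of order one such that
    \[(f_1,\dots,f_e):X(W)\to W^e\]
    is injective.
\end{theo}

The theorem applies to $\calA_{g,n}$ itself. It also applies to the integral canonical model of a Shimura variety of Hodge type, with hyperspecial level at $p$ and small level away from $p$. Indeed, such a model is smooth and is finite over a Siegel moduli scheme (\cite{Ki}), whose polarization may be taken principal by Zarhin's trick. For $g\geq2$ the order cannot be lowered, because the special fibre of $\calA_{g,n}$ contains complete curves. We obtain the following substitute for the $j$-invariant.

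\begin{cor}\label{cor:moduli}
    Assume that $p$ is odd. There are finitely many $\delta$-functions of order one on $\calA_{g,n}$, independent of the level structure, whose values determine a principally polarized abelian scheme of dimension $g$ over $W$ up to isomorphism.
\end{cor}

For projective $X$ we prove the full analogue of Buium's theorem, and we allow period maps of higher weight. Fontaine modules and their Griffiths bundles are recalled in Definitions \ref{defi:zip} and \ref{defi:fontaine}.

\begin{theo}\label{theo:proper}
    Let $X$ be a smooth projective $W$-scheme. Assume one of the following.
    \begin{enumerate}
        \item The prime $p$ is odd, and $X$ carries an abelian scheme whose Hodge line bundle $\det\omega$ is ample on $X_k$.
        \item The scheme $X$ carries a Fontaine module of weights in $[0,w]$, with $w\geq1$ and $p>2w+1$, whose Griffiths bundle is ample on $X_k$.
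    \end{enumerate}
    Then $J^r(X)$ is affine for every $r\geq1$.
\end{theo}

Case (1) includes the models of compact Shimura varieties of Hodge type, which are projective by \cite{MP}. Case (2) has the following consequence.

\begin{cor}\label{cor:number field}
    Let $Y\to X$ be a smooth projective morphism of smooth projective varieties over a number field $K\subset\mathbb C$. Assume that, for some $w\geq1$, the period map of its cohomology in degree $w$ contracts no curve. Fix a model of $X$ over a localization of $\calO_K$. Then for all but finitely many primes $v$, the first jet space of this model over $\W(\overline{\calO_K/v})$ is affine.
\end{cor}

Here is the idea of the proofs. The special fibre of $J^1(X)$ is the torsor of Frobenius liftings of $X$ modulo $p^2$. For a curve, Buium compactifies it to a ruled surface and shows that the section at infinity is ample. This cannot work for $\calA_{g,n}$ with $g\geq2$, whose special fibre contains rational curves (\cite{MB}). We use a different compactification. Let $H$ be the de Rham bundle modulo $p$. A Frobenius lifting splits the conjugate filtration of $H$, which gives a diagram
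\[\begin{tikzcd}
    J^1(X)_k\ar{r}{\gamma}\ar{dr} & \Spl(H)\ar[hook]{r}\ar{d} & \Fl(H)\ar{dl}\\
    & X_k &
\end{tikzcd}\]
Here $\Fl(H)$ is a flag bundle, and $\Spl(H)$ is the open subscheme of flags opposite to the conjugate filtration. Its complement is cut out by a section of $\calO(1)\otimes\lambda^p$, where $\lambda$ is the Griffiths bundle. Comparing the Hodge and conjugate filtrations on curves, we find a constant $c<p$ such that $\calO(1)\otimes\lambda^c$ is nef. So $\Spl(H)$ is affine if $X$ is projective and $\lambda$ is ample, and then so is $J^1(X)_k$. If $X$ is not proper, functions modulo $p$ need not lift. We then work on a toroidal compactification, and lift the functions that vanish to high order on the boundary.

Some of the ingredients are known. The splitting attached to a Frobenius lifting is part of Fontaine--Laffaille theory (\cite{Fa}), and it underlies the forms of \cite{Bu00} and \cite{BB}. Playing the two filtrations against each other is the standard way to prove that Fontaine modules are semistable (\cite{OV}, \cite{LSZ}). Related positivity results for automorphic bundles modulo $p$, including nefness of Griffiths bundles, appear in \cite{BGKS} and \cite{Al}. What we add is the positivity of the boundary of $\Spl(H)$ and its application to jet spaces.

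\subsection{Varieties with ample cotangent bundle}

For the second class in Question \ref{question} we use jets of higher order.

\begin{theo}\label{theo:ample}
    Let $p$ be any prime, and let $X$ be a smooth projective $W$-scheme such that $\Omega_{X_k}$ is ample. Then $J^r(X)$ is affine for all large $r$. In particular, finitely many $\delta$-functions define an injection $X(W)\to W^e$.
\end{theo}

The proof combines two old ideas. One is the contraction used in the function field case by Noguchi and Martin-Deschamps (\cite{No}, \cite{MD}). The other is Raynaud's study of complete subvarieties of Greenberg transforms (\cite{Ra83b}). To exclude complete curves, we apply Serre's derivation on Witt vectors.

We do not treat $p=2$ in Theorems \ref{theo:main} and \ref{theo:proper}, nor Shimura varieties outside their hypotheses. We also give no uniform bound for the order in Theorem \ref{theo:ample}.

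\subsection{Notations}

\subsubsection*{Rings and schemes}

\begin{enumerate}
    \item We write $\W_m(B)$ for the Witt vectors of length $m$. If $B$ is a $W$-algebra, so is $\W_m(B)$, through the map $W\to\W_m(W)$ with ghost components $1,\sigma,\dots,\sigma^{m-1}$.
    \item Smooth $W$-schemes are separated and of finite type. The special fibre of $X$ is $X_k$, and its $p$-adic completion is $\widehat X$.
    \item The absolute Frobenius of any scheme of characteristic $p$ is denoted by $F$.
\end{enumerate}

\subsubsection*{Vector bundles}

\begin{enumerate}
    \item A subbundle is a local direct summand. The projective bundle $\mathbb P(E)$ parametrizes line bundle quotients of $E$.
    \item Let $E$ be a vector bundle on a smooth projective connected curve. For $t\geq0$, put
    \[\md_t(E)=\max_{E'\subset E}\,(\deg E'-t\rk E'),\qquad \md(E)=\md_0(E),\]
    where $E'$ runs over all coherent subsheaves, including $0$. If $\mu_i$ are the Harder--Narasimhan slopes of $E$, repeated according to rank, then
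    \[\md_t(E)=\sum_i\max(\mu_i-t,0).\]
    For an exact sequence $0\to E_1\to E\to E_2\to0$ of vector bundles, we have
    \[\md_t(E_1)\leq\md_t(E)\leq\md_t(E_1)+\md_t(E_2).\]
\end{enumerate}

\section{Arithmetic jet spaces and Frobenius liftings}

This section recalls standard material, for which we refer to \cite{Bu95}, \cite{Bu96} and \cite{Bo}. It ends with the criterion that we use to separate points. Let $X$ be a smooth $W$-scheme.

\begin{defi}
    The $r$-th arithmetic jet space $J^r(X)$ is the functor
    \[B\mapsto X(\W_{r+1}(B))\]
    on $W$-algebras in which $p$ is nilpotent.
\end{defi}

\begin{theo}[Buium]\label{theo:jets}
    The functor $J^r(X)$ is a smooth $p$-adic formal $W$-scheme. We have $J^0(X)=\widehat X$, and the projections $J^r(X)\to J^{r-1}(X)$ are affine. Moreover, the following hold.
    \begin{enumerate}
        \item Let $B$ be a $p$-complete and $p$-torsion free $W$-algebra. Then $J^1(X)(B)$ is the set of pairs of morphisms $x,y:\Spf(B)\to\widehat X$ such that $x$ is $W$-linear, $y$ is $\sigma$-linear, and $y\equiv x\circ F$ modulo $p$.
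        \item For $r\geq1$, the morphism $J^r(X)_k\to J^{r-1}(X)_k$ is a torsor under the pull-back of $F^{r*}T_{X_k}$.
        \item A Frobenius lifting $\Phi$ on an open subset of $\widehat X$ defines a local section of $J^1(X)_k\to X_k$. The sections defined by $\Psi$ and $\Phi$ differ by the section $(\Psi^*-\Phi^*)/p$ of $F^*T_{X_k}$.
    \end{enumerate}
\end{theo}

In (1), the morphisms $x$ and $y$ are the two ghost components. Statement (2) comes from the square zero extension $\W_{r+1}(B)\to\W_r(B)$ for a $k$-algebra $B$.

\begin{defi}
    The map $W\to\W_{r+1}(W)$ induces a section
    \[j^r:X(W)\to J^r(X)(W)\]
    of the projection. A \emph{$\delta$-function of order $r$} is a map $f\circ j^r:X(W)\to W$, where $f$ is a global function on $J^r(X)$.
\end{defi}

\begin{lemma}\label{lemma:criterion}
    Let $r\geq0$.
    \begin{enumerate}
        \item Let $\fS$ be a $p$-adic formal scheme over $\widehat X$, and let $\gamma:J^r(X)\to\fS$ be an $\widehat X$-morphism. Let $f_1,\dots,f_e$ be functions on $\fS$ whose reductions define an immersion $\fS_k\to\mathbb A^e_k$. Then the $\delta$-functions $f_i\circ\gamma\circ j^r$ define an injection $X(W)\to W^e$.
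        \item If $J^r(X)_k$ is affine, then $J^{r'}(X)$ is affine for all $r'\geq r$, and finitely many $\delta$-functions of order $r$ define an injection $X(W)\to W^e$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (1) Modulo $p^m$, the morphism $(f_1,\dots,f_e)$ has the same underlying map of spaces as modulo $p$. It is surjective on local rings by Nakayama's lemma for the nilpotent ideal $(p)$. So it is an immersion for every $m$, and $\fS(W)\to W^e$ is injective. The map $\gamma\circ j^r$ is injective too, being a section of $\fS(W)\to X(W)$.

    (2) A nilpotent thickening of an affine scheme is affine. Hence $J^r(X)$ is affine, and so is $J^{r'}(X)$ by Theorem \ref{theo:jets}. Apply (1) to $\fS=J^r(X)$ and to lifts of generators of the coordinate ring of its special fibre.
\end{proof}

\section{The scheme of splittings of an $F$-zip}

Everything in this section takes place in characteristic $p$. Its main result is Theorem \ref{theo:positivity}.

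\subsection{$F$-zips and their splittings}

The following notion is due to Moonen and Wedhorn (\cite{MW}).

\begin{defi}\label{defi:zip}
    An \emph{$F$-zip of weights in $[0,w]$} on a $k$-scheme $Y$ is a vector bundle $H$, with filtrations by subbundles of constant rank
    \[H=\Fil^0\supset\Fil^1\supset\dots\supset\Fil^{w+1}=0,\qquad 0=N_{-1}\subset N_0\subset\dots\subset N_w=H,\]
    and with isomorphisms $F^*\gr^i\cong N_i/N_{i-1}$, where $\gr^i=\Fil^i/\Fil^{i+1}$. We call $\Fil^\bullet$ the Hodge filtration and $N_\bullet$ the conjugate filtration. The \emph{Griffiths bundle} of $H$ is
    \[\lambda=\bigotimes_{i=1}^w\det\Fil^i.\]
\end{defi}

Let $\Fl(H)\to Y$ be the bundle of flags $H\supset G^1\supset\dots\supset G^w$ with $\rk G^i=\rk\Fil^i$. We omit pull-backs to $\Fl(H)$ from the notation. The line bundle
\[\calO(1)=\bigotimes_{i=1}^w(\det G^i)^{-1}\]
is relatively ample. Put $L=\calO(1)\otimes\lambda^p$.

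The $F$-zip structure identifies $\det(H/N_{i-1})$ with $(\det\Fil^i)^p$. So the product of the determinants of the maps $G^i\to H/N_{i-1}$ is a section
\[s\in\hol^0(\Fl(H),L).\]

\begin{defi}
    The \emph{scheme of splittings} $\Spl(H)$ is the open subscheme of $\Fl(H)$ where $s$ does not vanish. It parametrizes the flags with $H=N_{i-1}\oplus G^i$ for $1\leq i\leq w$.
\end{defi}

Since $L$ is relatively ample, the morphism $\Spl(H)\to Y$ is affine.

\subsection{Positivity of the boundary}

For the rest of this section we assume
\begin{equation}\label{eq:range}
    w\geq1\ \text{ and }\ p>2w+1,\qquad\text{or}\qquad (p,w)=(3,1).
\end{equation}
For $w=1$, this says that $p$ is odd.

\begin{theo}\label{theo:positivity}
    Let $H$ be an $F$-zip of weights in $[0,w]$ on a projective $k$-scheme $Y$.
    \begin{enumerate}
        \item The line bundle $L$ is nef.
        \item Let $I$ be a line bundle on $Y$ such that $\lambda^a\otimes I$ is ample for some $a>0$. Then $L^b\otimes I$ is ample for all large $b$.
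        \item If $\lambda$ is ample, then $\Spl(H)$ is affine.
    \end{enumerate}
\end{theo}

The proof depends on a bound for the instability of an $F$-zip on a curve. It is important that the bound does not involve the genus.

\begin{lemma}\label{lemma:degree}
    There is a rational number $c$ with $0<c<p$, depending only on $p$, $w$ and $\rho$, such that every $F$-zip $H$ of rank $\rho$ and weights in $[0,w]$ on a smooth projective connected curve satisfies
    \[w\cdot\md(H)\leq c\deg\lambda.\]
    In particular, $\deg\lambda\geq0$.
\end{lemma}

\begin{proof}
    Computing $\deg H$ with both filtrations gives $\deg H=p\deg H$, so $\deg H=0$. Put $d_i=\deg\Fil^i$ and $d=\deg\lambda$. Then
    \[d_0=0,\qquad d=\sum_{i=0}^wd_i,\qquad\deg N_{i-1}=-pd_i.\]

    Assume first that $p>2w+1$. Choose $E_i\subset\gr^i$ of degree $\md(\gr^i)$. The preimage of $F^*E_i$ in $N_i$ is a subsheaf of $H$, and therefore
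    \[p\,\md(\gr^i)-pd_i\leq\md(H)\qquad(0\leq i\leq w).\]
    The Hodge filtration gives $\md(H)\leq\sum_i\md(\gr^i)$. Summing over $i$, we obtain
    \[(p-w-1)\,\md(H)\leq pd.\]
    So we can take $c=wp/(p-w-1)$, which is less than $p$.

    Now let $(p,w)=(3,1)$. The argument above only gives $c=3$, so we refine it. Put
    \[E=H\oplus H^\vee,\qquad U=\gr^1\oplus(\gr^0)^\vee.\]
    Then $U$ has rank $\rho$ and degree $2d$. The Hodge filtration gives an exact sequence
    \[0\to U\to E\to U^\vee\to0,\]
    and the conjugate filtration gives an inclusion $F^*U^\vee\subset E$. Let $\mu_1\geq\dots\geq\mu_l$ be the positive slopes of $U^\vee$, and let $\nu$ be their sum. Thus $\md(U^\vee)=\nu$ and $\md(U)=2d+\nu$. As $\deg H=0$, we have $\md(H^\vee)=\md(H)$. Hence
    \begin{equation}\label{eq:three}
        2\,\md(H)=\md(E)\leq2d+2\nu.
    \end{equation}
    We claim that
    \begin{equation}\label{eq:claim}
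        2d\geq(1+4^{-\rho})\,\nu.
    \end{equation}
    Together with (\ref{eq:three}), this proves the lemma with $c=1+2/(1+4^{-\rho})<3$.

    If $\nu=0$, the claim says that $\md(U)\geq0$. Suppose that $\nu>0$, and put $\nu_j=\sum_{i\geq j}\mu_i$, so that $\nu_{l+1}=0$. Let $j\leq l$ be the first index with $\nu_{j+1}\leq\nu_j/4$. Then $\nu_j\geq4^{1-\rho}\nu$. Take $t=\mu_j$. Pulling back the Harder--Narasimhan filtration of $U^\vee$ by $F$, we get
    \[\sum_i\max(3\mu_i-t,0)\leq\md_t(F^*U^\vee)\leq\md_t(E)\leq\md_t(U)+\sum_i\max(\mu_i-t,0).\]
    The difference of the $i$-th terms of the two sums is $2\mu_i$ for $i\leq j$, and is nonnegative for $i>j$. Therefore
    \[\md_t(U)\geq2(\nu-\nu_{j+1})>0.\]
    A subsheaf computing $\md_t(U)$ thus has positive rank, and so
    \[2d+\nu=\md(U)\geq\md_t(U)+t\geq2\nu+\nu_j-3\nu_{j+1}\geq2\nu+\frac{\nu_j}{4}.\]
    This gives (\ref{eq:claim}).
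\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:positivity}]
    We write classes of line bundles additively, and denote the class of $\calO(1)$ by $h$. Let $C$ be a smooth projective connected curve with a morphism $C\to\Fl(H)$. Lemma \ref{lemma:degree}, applied to the pull-back $H_C$, gives
    \[\deg_Ch=-\sum_{i=1}^w\deg_CG^i\geq-w\cdot\md(H_C)\geq-c\deg_C\lambda,\qquad\deg_C\lambda\geq0.\]
    So $h+c\lambda$ and $\lambda$ are nef.

    (1) We have $L=(h+c\lambda)+(p-c)\lambda$.

    (2) As $h$ is relatively ample, the class $h+q(a\lambda+I)$ is ample for some integer $q>0$. Write
    \[q(bL+I)=\bigl(h+q(a\lambda+I)\bigr)+(qb-1)(h+c\lambda)+\bigl(qb(p-c)+c-qa\bigr)\lambda.\]
    Since $c<p$, the last coefficient is positive for large $b$. The right hand side is then the sum of an ample class and two nef classes, so it is ample.

    (3) By (2) with $I=\calO_Y$, the line bundle $L$ is ample. The nonvanishing locus of its section $s$ is therefore affine.
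\end{proof}

\section{From Frobenius liftings to splittings}

\subsection{Abelian schemes}\label{subsec:abelian}

Let $X$ be a smooth $W$-scheme, and let $A/X$ be an abelian scheme of relative dimension $g$. Let $\calH=\hol^1_{\dR}(A/X)$, with Hodge subbundle $\omega$, and let $H$ be the reduction of $\calH$ modulo $p$.

We use the following facts from Dieudonn\'e theory (\cite{Od}, \cite{BBM}). Let $B$ be a $p$-complete and $p$-torsion free ring, and let $A_0$ be an abelian scheme over $B/p$. Evaluating the Dieudonn\'e crystals of $A_0$ and $A_0^{(p)}$ on $B$ gives finite projective $B$-modules $M$ and $M'$. They compute the first de Rham cohomology of any liftings to $\Spf(B)$. The Frobenius and Verschiebung isogenies induce $B$-linear maps
\[\varphi:M'\to M,\qquad V:M\to M',\qquad \varphi V=p,\quad V\varphi=p.\]
Modulo $p$, we have
\begin{equation}\label{eq:oda}
    \ker\varphi=\operatorname{im}V=\Fil^1(M'/p),\qquad\ker V=\operatorname{im}\varphi.
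\end{equation}
In particular, $H$ is an $F$-zip of weights in $[0,1]$, with $\Fil^1=\omega/p$ and $N_0=\operatorname{im}\varphi$. Its Griffiths bundle is the reduction of $\det\omega$.

\begin{defi}
    Consider the $p$-adic completion of the Grassmannian of rank $g$ subbundles of $\calH$. We denote by $\fS(A)$ its open formal subscheme with special fibre $\Spl(H)$.
\end{defi}

\begin{prop}\label{prop:gamma abelian}
    There is a canonical $\widehat X$-morphism $\gamma:J^1(X)\to\fS(A)$.
\end{prop}

\begin{proof}
    Since $J^1(X)$ is flat over $W$, it suffices to define $\gamma$ functorially on points with values in $p$-complete and $p$-torsion free $W$-algebras $B$. Let $(x,y)$ be such a point, as in Theorem \ref{theo:jets}(1), and let $A_0$ be the reduction of $x^*A$. Then $y^*A$ lifts $A_0^{(p)}$, so that $M=x^*\calH$ and $M'=y^*\calH$.

    Put $\omega'=y^*\omega$. By (\ref{eq:oda}) we have $\varphi(\omega')\subset pM$, and hence a map
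    \[\psi=p^{-1}\varphi:\omega'\to M.\]
    The composite $V\psi$ is the inclusion of the direct summand $\omega'$ in $M'$. So $\psi$ is split injective, and $G=\psi(\omega')$ is a direct summand of rank $g$. Modulo $p$, the map $\psi$ is a section of the surjection $V:M/p\to\omega'/p$, whose kernel is $N_0$. Thus $M/p=N_0\oplus G/p$. We set $\gamma(x,y)=(x,G)$.
\end{proof}

\subsection{Fontaine modules and the proof of Theorem \ref{theo:proper}}

\begin{defi}\label{defi:fontaine}
    Let $X$ be a smooth $W$-scheme and let $w\leq p-2$. A \emph{Fontaine module of weights in $[0,w]$} is an object of Faltings' category $\mathrm{MF}^\nabla_{[0,w]}(X)$ that is killed by $p$.
\end{defi}

By \cite[Section II]{Fa}, such an object provides the following data, which are all that we need.
\begin{enumerate}
    \item A vector bundle $H$ on $X_k$, with an integrable connection and a Griffiths transverse filtration by subbundles $H=\Fil^0\supset\dots\supset\Fil^{w+1}=0$. The associated Higgs field attaches to local sections $z$ of $F^*T_{X_k}$ commuting endomorphisms $\theta_z$ of $F^*\gr H$, of degree $-1$ and linear in $z$.
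    \item For each local Frobenius lifting $\Phi$ of $\widehat X$, an isomorphism $\varphi_\Phi:F^*\gr H\to H$. For two liftings, these satisfy
    \begin{equation}\label{eq:taylor}
        \varphi_\Psi=\varphi_\Phi\circ\exp(\theta_z),\qquad z=(\Psi^*-\Phi^*)/p.
    \end{equation}
\end{enumerate}
Any product of $w+1$ of the $\theta_z$ vanishes. Hence the exponential is defined, and it turns sums into products.

\begin{prop}\label{prop:gamma fontaine}
    A Fontaine module $H$ has a natural $F$-zip structure with the given Hodge filtration, and there is an $X_k$-morphism $\gamma:J^1(X)_k\to\Spl(H)$.
\end{prop}

\begin{proof}
    Put $N_i=\varphi_\Phi(\bigoplus_{j\leq i}F^*\gr^j)$. Since $\theta_z$ lowers the degree, (\ref{eq:taylor}) shows that neither $N_i$ nor the induced isomorphism $F^*\gr^i\cong N_i/N_{i-1}$ depends on $\Phi$. This is the $F$-zip structure.

    On the torsor $J^1(X)_k$, let $z_\Phi$ be the difference between the tautological section and the section defined by $\Phi$. By Theorem \ref{theo:jets}(3) and (\ref{eq:taylor}), the isomorphisms $\varphi_\Phi\circ\exp(\theta_{z_\Phi})$ agree on overlaps. They glue to an isomorphism $\varphi^{\mathrm{univ}}$ between the pull-backs of $F^*\gr H$ and $H$. The flag
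    \[G^i=\varphi^{\mathrm{univ}}\Bigl(\bigoplus_{j\geq i}F^*\gr^j\Bigr)\]
    satisfies $H=N_{i-1}\oplus G^i$, so it defines $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:proper}]
    We may assume that $X$ is connected. In both cases we have an $F$-zip $H$ on $X_k$ with ample Griffiths bundle, and (\ref{eq:range}) holds. So $\Spl(H)$ is affine by Theorem \ref{theo:positivity}(3). Proposition \ref{prop:gamma abelian} or \ref{prop:gamma fontaine} gives an $X_k$-morphism $J^1(X)_k\to\Spl(H)$. Its source and target are affine over $X_k$, so it is an affine morphism. Hence $J^1(X)_k$ is affine, and Lemma \ref{lemma:criterion}(2) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:number field}]
    By \cite[Theorem 1.1]{BBT}, a power of the Griffiths bundle is the pull-back of an ample line bundle on the image of the period map. Here the period map is finite, so the Griffiths bundle is ample on $X$. Spread out the family. For almost all $v$, it has good reduction, its Hodge filtration commutes with reduction, and the Griffiths bundle remains ample. For $p$ large, the relative de Rham cohomology of degree $w$ modulo $p$, with its Hodge filtration, is a Fontaine module of weights in $[0,w]$ (\cite[Theorem 6.2]{Fa}). Now apply Theorem \ref{theo:proper}(2).
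\end{proof}

\subsection{The non-proper case}

We need the following properties of toroidal compactifications.

\begin{theo}\label{theo:toroidal}
    The scheme $\calA_{g,n}$ is open in a smooth projective $W$-scheme $\overline\calA$, over which the bundles $\omega\subset\calH$ of the universal abelian scheme extend to a vector bundle and a subbundle, with the following properties.
    \begin{enumerate}
        \item There are an effective divisor $D$ supported on $\overline\calA\setminus\calA_{g,n}$ and an integer $a>0$ such that $(\det\omega)^a(-D)$ is ample.
        \item The $F$-zip structure on $\calH/p$ extends to $\overline\calA_k$, with $\Fil^1=\omega/p$.
    \end{enumerate}
\end{theo}

\begin{proof}
    Take the compactification attached to a smooth projective cone decomposition, and the canonical extension of $\calH$ (\cite[Chapters IV and VI]{FC}). A power of $\det\omega$ is the pull-back of an ample line bundle on the minimal compactification. Moreover, $\overline\calA$ is the normalized blow-up of the latter in an ideal supported on the boundary (\cite[Chapter V, Theorems 2.5 and 5.8]{FC}). This gives (1). For (2), see \cite[Theorem 6.2.1]{GK}.
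\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
    By Zariski's main theorem, $X$ is open in a scheme $\overline X$ that is finite over $\overline\calA$. Replacing $\overline X$ by the schematic closure of $X$, we may assume that it is flat over $W$. Pull back $\calH$ and the $F$-zip $H=\calH/p$ to $\overline X$, and let $\calI$ be the pull-back of the line bundle $\calO(-D)$. Then $\calI$ is trivial on $X$. Writing $I=\calI/p$, the line bundle $\lambda^a\otimes I$ is ample on $\overline X_k$.

    Let $\overline\fS$ be the open formal subscheme of the completed Grassmannian of $\calH$ over $\overline X$ whose special fibre is $\Spl(H)$. It is flat over $W$. Its restriction to $\widehat X$ is $\fS(A)$, where $A$ is the pull-back of the universal abelian scheme.

    By Theorem \ref{theo:positivity}, the line bundle $L$ on $\Fl(H)$ is nef, and $M=L^b\otimes I$ is ample for some $b>0$. Fujita's vanishing theorem (\cite{Fu}) states that on a projective scheme over a field, all sufficiently large powers of an ample line bundle have no higher cohomology after tensoring with any nef line bundle. We can therefore choose $m>0$ such that $M^m$ is very ample and
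    \[\hol^1(\Fl(H),L^j\otimes I^m)=0\qquad\text{for all }j\geq bm.\]
    The inclusion of $\Spl(H)$ in $\Fl(H)$ is an affine morphism, and the direct image of $I^m$ is the colimit of the sheaves $L^j\otimes I^m$ along multiplication by $s$. Hence
    \begin{equation}\label{eq:vanishing}
        \hol^1(\Spl(H),I^m)=\varinjlim_j\hol^1(\Fl(H),L^j\otimes I^m)=0.
    \end{equation}
    By flatness, we have exact sequences on $\overline\fS$
    \[0\to I^m\xrightarrow{p^i}\calI^m/p^{i+1}\to\calI^m/p^i\to0.\]
    So (\ref{eq:vanishing}) implies that every section of $I^m$ on $\Spl(H)$ lifts to a section of $\calI^m$ on $\overline\fS$.

    Let $u_1,\dots,u_e$ be a basis of $\hol^0(\Fl(H),M^m)$. Lift the sections $u_i/s^{bm}$ of $I^m$ to $\overline\fS$. As $\calI$ is trivial on $X$, the lifts restrict to functions $f_1,\dots,f_e$ on $\fS(A)$. Their reductions have no common zero, and the composite
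    \[\fS(A)_k\xrightarrow{(f_1,\dots,f_e)}\mathbb A^e_k\setminus\{0\}\to\mathbb P^{e-1}_k\]
    is the immersion given by the $u_i$. So the first arrow is an immersion. We conclude by Proposition \ref{prop:gamma abelian} and Lemma \ref{lemma:criterion}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:moduli}]
    Since $W$ is strictly henselian, the isomorphism classes in question are the orbits of $\Gamma=\mathrm{GSp}_{2g}(\mathbb Z/n)$ on $\calA_{g,n}(W)$. Take $f=(f_1,\dots,f_e)$ as in Theorem \ref{theo:main} for $X=\calA_{g,n}$. The coefficients of the polynomial
    \[\prod_{\tau\in\Gamma}\Bigl(T-\sum_{i=1}^ef_i(\tau x)T_i\Bigr)\in W[T,T_1,\dots,T_e]\]
    are $\Gamma$-invariant $\delta$-functions of $x$, of order one. By unique factorization they determine the set $f(\Gamma x)$, and hence the orbit $\Gamma x$.
\end{proof}

\section{Varieties with ample cotangent bundle}

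In this section $p$ is arbitrary, and $X$ is a smooth projective $W$-scheme with $\Omega_{X_k}$ ample. Write $J_r=J^r(X)_k$. We first show that complete curves are the only obstruction to the affineness of $J_r$. We then bound $r$ in terms of the genus of such a curve.

\begin{defi}
    A $k$-scheme is \emph{nearly affine} if it has a projective morphism to an affine $k$-scheme of finite type, with only finitely many closed fibres of positive dimension.
\end{defi}

The union of the complete curves in a nearly affine scheme is the union of the positive dimensional components of these fibres. It is therefore closed and projective. If it is empty, the morphism is finite and the scheme is affine.

\begin{lemma}\label{lemma:nearly affine}
    The scheme $J_r$ is nearly affine for every $r\geq0$.
\end{lemma}

\begin{proof}
    The scheme $J_0=X_k$ is projective. Suppose that $J_{r-1}\to\Spec(R)$ is as in the definition, and let $E$ be the pull-back of $F^{r*}\Omega_{X_k}$ to $J_{r-1}$. By Theorem \ref{theo:jets}(2), there is an extension
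    \[0\to\calO\to\calV\to E\to0\]
    such that $J_r=P\setminus\Delta$, where $P=\mathbb P(\calV)$ and $\Delta=\mathbb P(E)$. The divisor $\Delta$ is the zero scheme of a section $u$ of $\calO_P(1)$. The line bundle $\calO_\Delta(1)$ is ample, because it is the pull-back of the ample tautological bundle of $\mathbb P(\Omega_{X_k})$ along an affine morphism.

    We now use the argument of \cite[Chapter III, Theorem 4.2]{Ha}, over the base $R$. For large $m$ we have $\hol^1(\Delta,\calO(m))=0$, so the maps
    \[u:\hol^1(P,\calO(m-1))\to\hol^1(P,\calO(m))\]
    are surjections of finite $R$-modules. As $R$ is noetherian, they are eventually bijective. Then $\hol^0(P,\calO(m))\to\hol^0(\Delta,\calO(m))$ is surjective. For large $m$, the section $u^m$ and lifts of generators of $\hol^0(\Delta,\calO(m))$ therefore define a projective morphism $\pi:P\to\mathbb P^e_R$. It is finite on $\Delta$, and $\pi^{-1}(\mathbb A^e_R)=J_r$.

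    Let $T\subset\mathbb P^e_R$ be the closed set over which $\pi$ has fibres of positive dimension. It is contained in $\mathbb A^e_R$, so it is finite over $\Spec(R)$. The fibre over a closed point of $T$ contains a complete curve in $J_r$. Since $J_r\to J_{r-1}$ is affine, this curve maps onto a complete curve in $J_{r-1}$. So the closed points of $T$ lie over finitely many points of $\Spec(R)$, and $T$ is a finite set.
\end{proof}

For a $k$-algebra $B$, consider Serre's map (\cite{Se})
\[\partial_r:\W_{r+1}(B)\to\Omega_{B/k},\qquad(b_0,\dots,b_r)\mapsto\sum_{i=0}^rb_i^{p^{r-i}-1}db_i.\]
Its formula is $p^{-r}$ times the differential of the $r$-th ghost component. Consequently $\partial_r$ is additive, kills $\W_{r+1}(k)$, and satisfies
\[\partial_r(bb')=b_0^{p^r}\partial_r(b')+(b'_0)^{p^r}\partial_r(b).\]

\begin{lemma}[Serre]\label{lemma:serre}
    If $K$ is the function field of a curve over $k$, the kernel of $\partial_r$ on $\W_{r+1}(K)$ is $\W_{r+1}(K^p)$.
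\end{lemma}

\begin{proof}
    The case $r=0$ is standard, and $\partial_r$ clearly kills $\W_{r+1}(K^p)$. For $r\geq1$, the Cartier operator sends $\partial_r(b_0,\dots,b_r)$ to $\partial_{r-1}(b_0,\dots,b_{r-1})$. If the former vanishes, then $b_0,\dots,b_{r-1}\in K^p$ by induction. The equation $\partial_r(b)=0$ then reads $db_r=0$.
\end{proof}

Fix an ample line bundle $\calO_{X_k}(1)$ and an integer $a>0$ such that $(\operatorname{Sym}^a\Omega_{X_k})(-1)$ is globally generated.

\begin{lemma}\label{lemma:genus}
    Let $C\subset X_k$ be an integral curve of geometric genus $g(C)$ that is the image of a complete integral curve $C_r\subset J_r$. Then
    \[p^r\leq a\,(2g(C)-2).\]
\end{lemma}

\begin{proof}
    Let $C'$ be a smooth projective connected curve. A nonconstant morphism $f':C'\to X_k$ has at most one lifting to $J_r$. Indeed, two liftings to $J_i$ that agree in $J_{i-1}$ differ by a section of $F^{i*}f'^*T_{X_k}$. This bundle is dual to an ample one, so it has no nonzero section.

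    Let $K$ be the function field of $C_r$. If $K/k(C)$ were not purely inseparable, there would be two distinct $k(C)$-embeddings of $K$ in a finite extension $k(C')$ of $k(C)$. They would give two liftings of the same morphism $C'\to X_k$. Hence $K/k(C)$ is purely inseparable, and the normalization $\widetilde C$ of $C_r$ has genus $g(C)$.

    Let $f:\widetilde C\to X_k$ be the projection. The morphism $\widetilde C\to J_r$ corresponds to a homomorphism of $W$-algebras
    \[v:f^{-1}\calO_X\to\W_{r+1}(\calO_{\widetilde C}).\]
    The derivation $\partial_r\circ v$ induces a linear map
    \[\xi:F^{r*}f^*\Omega_{X_k}\to\Omega_{\widetilde C}.\]
    If $\xi=0$, Lemma \ref{lemma:serre} shows that $v$ takes values in $\W_{r+1}(K^p)$. Then $\Spec(K)\to J_r$ factors through $\Spec(K^p)$, which is impossible because $K$ is the residue field of its image. So the image of $\xi$ is a line bundle $Q$, of degree at most $2g(C)-2$. By the choice of $a$, the line bundle $Q^a\otimes F^{r*}f^*\calO_{X_k}(-1)$ is globally generated. Thus $a\deg Q\geq p^r$.
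\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:ample}]
    Let $Z_r\subset J_r$ be the union of the complete curves, which is projective by Lemma \ref{lemma:nearly affine}. The morphism $Z_r\to X_k$ is proper and affine, hence finite. Its image $Y_r$ is closed and is a union of curves. We have $Y_{r+1}\subset Y_r$, so the $Y_r$ are eventually equal to a fixed closed set $Y$.

    If $Y$ is not empty, it contains an integral projective curve $C$. For every $r$, this curve is the image of a complete integral curve in $Z_r$, which contradicts Lemma \ref{lemma:genus} for large $r$. Hence $Z_r$ is empty for large $r$, and $J_r$ is affine. Lemma \ref{lemma:criterion}(2) finishes the proof.
\end{proof}

\section*{Appendix: The first jet space of the Siegel moduli scheme}

Assume that $p$ is odd, and let $A$ be the universal abelian scheme over $\calA_{g,n}$. In this case the morphism $\gamma$ loses no information. Let $\fS^{\mathrm{Lag}}\subset\fS(A)$ be the closed formal subscheme where the subbundle $G\subset\calH$ is Lagrangian for the polarization pairing.

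\medskip
\noindent\textbf{Theorem A.} \textit{The morphism $\gamma$ induces an isomorphism $J^1(\calA_{g,n})\cong\fS^{\mathrm{Lag}}$. In particular, $J^1(\calA_{g,n})$ admits an immersion in a formal affine space.}

\begin{proof}
    Both formal schemes are smooth over $W$. So it suffices to compare their points over a given $x\in\widehat\calA_{g,n}(B)$, where $B$ is $p$-complete and $p$-torsion free. We use the notation of Subsection \ref{subsec:abelian}. The maps $\varphi$ and $V$ multiply the polarization pairings by $p$, so they preserve isotropy.

    Since $p$ is odd, the divided powers on $p(B/p^m)$ are nilpotent. By Grothendieck--Messing theory (\cite[Chapter V]{Me}), the rule $y\mapsto y^*\omega$ is then a bijection from the points $(x,y)$ of $J^1(\calA_{g,n})$ to the Lagrangian summands $\omega'\subset M'$ that lift $\Fil^1(M'/p)$. The morphism $\gamma$ sends $\omega'$ to the Lagrangian summand $p^{-1}\varphi(\omega')$.

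    Conversely, let $G\subset M$ be a Lagrangian summand with $M/p=N_0\oplus G/p$. By (\ref{eq:oda}), the map $V$ induces an isomorphism $G/p\cong\Fil^1(M'/p)$. Hence $V(G)$ is a Lagrangian summand lifting $\Fil^1(M'/p)$. The two constructions are inverse because $V\varphi=p$ and $\varphi V=p$.

    The last assertion follows by restricting the immersion of $\fS(A)$ constructed in the proof of Theorem \ref{theo:main}.
\end{proof}

\begin{rmk}
    In these terms, the basic form of \cite{BB} is the map $G\to\calH/\omega$, with $G$ identified with $y^*\omega$. It vanishes where $G=\omega$. On that section of the Lagrangian Grassmannian, $s$ restricts to the Hasse invariant. So the section meets $J^1(\calA_{g,n})$ exactly over the ordinary locus.
\end{rmk}

\end{document}
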